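\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Rules}{\mathit{Rules}}
\newcommand{\WDiff}{\mathit{WDiff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Store}{\mathsf{S}}
\newcommand{\Total}{\mathsf{T}}
\newcommand{\Min}{\mathsf{M}}
\newcommand{\Permanent}{\mathsf{P}}
\newcommand{\Considered}{\mathsf{Considered}}
\newcommand{\This}{\mathsf{This}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Delete}{\mathsf{Delete}}

\begin{document}

\title[Stabilization of Knuth--Bendix]
{A Short Proof that Knuth--Bendix with Infinitely Many Rules Stabilizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Sanders gave a version of the Knuth--Bendix process for groups
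in which words are reduced by a two-variable automaton, rebuilt after each
pass. They proved that the automaton stabilizes if the group is
\textit{shortlex}-automatic or, more generally, if its minimal rules form a
regular language. We give a short self-contained proof. Instead of following
the stored rules through time, we show that the set of all rules ever stored
is confluent. A pumping argument then shows that finitely many minimal rules
force all the others into the automaton.
\end{abstract}

\maketitle

\section{Introduction}

No algorithm solves the word problem in every finitely presented group, so a
program which tackles this problem has to be judged by the class of groups
on which it succeeds. The Knuth--Bendix process \cite{KB} looks for rewrite
rules which take each word to the \textit{shortlex}-least word representing
the same element. It can stop only if finitely many rules are enough, and
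this is a severe restriction. With its generators ordered
$x<y<x^{-1}<y^{-1}$, even the free abelian group of rank two needs all the
rules $xy^nx^{-1}\to y^n$.

Finite state automata offer a way round the difficulty. Epstein, Holt and
Rees \cite{EHR} interrupt the process and use the rules found so far to guess
an automatic structure, which can then be checked (see also \cite{WP}).
Hayashi \cite{Hayashi} gave a variant of the process which searches for a
regular confluent set of relations. Epstein and Sanders \cite{ES98} keep a
finite store of rules from which to form critical pairs, but reduce words
with a two-variable automaton, which may encode infinitely many rules. Their
main theorem \cite[Theorem 13.14]{ES98} says that, for a
\textit{shortlex}-automatic group, this automaton eventually stops changing,
and that the rules which remain in the store are accepted by an automaton
which can be constructed. In a later version \cite{ES00} they weakened the
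hypothesis to regularity of the set of minimal rules.

The theorem is delicate because the procedure forgets. Rules are deleted from
the store, and states and arrows are deleted from the automaton. The proofs
in \cite{ES98} and \cite{ES00}, which are the only ones we know of, follow
chains of rewrites through time and repair them whenever a rule disappears.
They also have to exclude the repeated deletion and return of a rule.

In this paper we prove the theorem, for the procedure of \cite{ES98} and
under the weaker hypothesis of \cite{ES00}, without any of this bookkeeping.
We work with a single rewrite system, the set of all rules ever stored. A
rule is deleted only when a smaller rule can do its work, so one induction
shows that this system is confluent. It follows that each minimal rule is
eventually stored and never deleted. Finitely many minimal rules force a
welded automaton to accept them all, and one pass later the automaton has
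reached its limit, which we identify.

The ingredients have earlier sources. Reasoning about all the rules produced
in an infinite run goes back to Huet \cite{Huet} and to Bachmair, Dershowitz
and Hsiang \cite{BDH}. Our induction is the connectedness argument of Winkler
and Buchberger \cite{WB}, used much as in the treatment of abstract
completion by Hirokawa, Middeldorp, Sternagel and Winkler \cite{HMSW}. Those
treatments do not involve cancellation in a group or a changing automaton,
and we quote no result from them. Welding is essentially the folding of
Stallings \cite{Stallings}, and Lemma~\ref{sample} is a form of Angluin's
characteristic samples for reversible languages \cite{Angluin}. What is new
here is the short route which these ideas give to the theorem of Epstein and
Sanders. Sections~\ref{rewriting} to~\ref{procedure} give the definitions,
four elementary lemmas and the procedure. The proof is in
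Section~\ref{correctness}.

\section{String rewriting}\label{rewriting}

Throughout, $A$ is a finite totally ordered alphabet with an involution
$\iota$, and $G$ is a group given by a finite monoid presentation on $A$
which includes the relations $x\iota(x)=\epsilon$ for $x\in A$. Here
$\epsilon$ is the empty word. We write $\overline w$ for the element of $G$
represented by $w\in A^*$. Words are compared in the \textit{shortlex} order,
first by length and then lexicographically. This is a well-ordering, and
$u<v$ implies $aub<avb$. The least word representing an element is its
\textit{normal form}. Subwords of normal forms are normal forms.

\begin{defn}
A \textit{rule} is a pair of words $(\lambda,\rho)$ with $\lambda>\rho$ and
$\overline\lambda=\overline\rho$. Rules are well-ordered by comparing first
their left-hand sides and then their right-hand sides. A rule is
\textit{tight} if $|\lambda|\le|\rho|+2$ and its two sides have no common
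first letter. It is \textit{minimal} if $\rho$ and all proper subwords of
$\lambda$ are normal forms. We denote the set of minimal rules by $\Min$.
\end{defn}

A minimal rule is tight. Otherwise, by cancelling the common first letter or
by moving the last letter of $\lambda$ to the other side, we would find a
proper subword of $\lambda$ which is not a normal form. Any word which is not
a normal form contains the left-hand side of a minimal rule, namely any
shortest subword which is not a normal form.

\begin{defn}
Let $R$ be a set of rules. An \textit{$R$-step} replaces a word $a\lambda b$
by $a\rho b$, where $(\lambda,\rho)\in R$. A word to which no $R$-step
applies is \textit{$R$-irreducible}. An \textit{$R$-path} is a finite
sequence of words in which neighbours differ by an $R$-step, taken in either
direction. The path lies \textit{below} $w$ if all its words are smaller
than $w$.
\end{defn}

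\section{Rule automata and welding}\label{automata}

As usual, a pair of words is read as a word of pairs of letters, the shorter
word being padded at its right-hand end with the symbol $\$$. A set of pairs
is \textit{regular} if the resulting language is regular. We set
$\overline{\$}=1$.

\begin{defn}
A \textit{rule automaton} is a finite directed graph whose arrows are
labelled by elements of $A\times(A\cup\{\$\})$, with a base state $s_0$ which
is both initial and final. Each state $s$ has a \textit{name} $w_s\in A^*$,
and $\overline{w_s}$ is its \textit{value}. We require that
$w_{s_0}=\epsilon$, and that
$\overline{w_t}=\overline x^{\,-1}\,\overline{w_s}\,\overline y$ for each
arrow labelled $(x,y)$ from $s$ to $t$. The automaton is \textit{welded} if
distinct arrows with the same label never have the same source and never
have the same target.
\end{defn}

If a rule automaton $B$ accepts $(u,v)$, then $\overline u=\overline v$. We
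write $\Set(B)$ for the regular set of tight rules accepted by $B$.

\subsection{Tidying}
If we identify two states of equal value, keeping the smaller name and
merging parallel arrows with the same label, we still have a rule automaton.
To \textit{tidy} a rule automaton, first make the following identifications
for as long as possible:
\begin{enumerate}
\item the targets of two arrows with the same label and the same source;
\item the sources of two arrows with the same label and the same target;
\item the ends of an arrow labelled $(x,x)$, if one of these ends is $s_0$.
\end{enumerate}
In each case the values agree, because $G$ is a group. Then delete the loops
at $s_0$ with labels of the form $(x,x)$. The result is welded.

The next lemma says that deleting these loops does no harm. The observation
is also made in the proof of \cite[Lemma 13.7]{ES98}.

\begin{lemma}\label{tidy}
Suppose that a rule automaton accepts a tight rule $(\lambda,\rho)$ along a
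path $\pi$. After any sequence of identifications and tidyings, some subpath
of the image of $\pi$ is still present and accepts a tight rule. If
$(\lambda,\rho)$ is minimal, this subpath is the whole of the image of $\pi$.
\end{lemma}

\begin{proof}
Identifications preserve accepting paths, so it is enough to consider one
deletion of loops. Cut $\pi$ into pieces at its visits to $s_0$. Just before
the deletion, every $(x,x)$-arrow at $s_0$ is a loop. So each piece either is
one such loop, or contains none and begins with a label not of the form
$(x,x)$. If $|\lambda|=|\rho|$, take the first piece, which begins with a
label $(x,y)$ with $x>y$. If $|\lambda|>|\rho|$, take the last piece, which
ends with one or two padded labels. In either case the piece is untouched and
accepts a tight rule. Its left-hand side is a subword of $\lambda$ which is
not a normal form, and so is all of $\lambda$ if $(\lambda,\rho)$ is minimal.
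\end{proof}

\begin{lemma}\label{sample}
Suppose that $\Min$ is accepted by a deterministic automaton with $m$ states.
If a welded rule automaton $B$ accepts each minimal rule $(\lambda,\rho)$
with $|\lambda|<2m$, then it accepts every minimal rule.
\end{lemma}

\begin{proof}
Regard $\Min$ as a language of padded words, and use induction on length.
Let $\alpha\beta\in\Min$, where $|\alpha|=m$ and $|\beta|\ge m$. In the
automaton for $\Min$, let $\alpha$ lead to the state $q$. There are words
$\alpha'$ and $\beta'$, each of length less than $m$, which lead from the
initial state to $q$ and from $q$ to a final state respectively. Then
$\alpha\beta'$, $\alpha'\beta'$ and $\alpha'\beta$ lie in $\Min$ and are
shorter than $\alpha\beta$, so $B$ accepts them. Reading $\beta'$ backwards
from $s_0$, we see that $\alpha$ and $\alpha'$ lead to the same state of $B$.
Since $B$ accepts $\alpha'\beta$, it accepts $\alpha\beta$.
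\end{proof}

\section{Automatic groups}\label{automatic}

Let $L$ be the set of normal forms. We say that $G$ is
\textit{shortlex-automatic} if $L$ is regular and so is the set of pairs
$(u,v)\in L\times L$ such that $\overline{uy}=\overline v$ for some
$y\in A\cup\{\epsilon\}$. We include here the standard connection with
minimal rules (compare \cite[Section 2]{ES00}).

\begin{defn}
Let $\Gamma$ be the graph with vertex set $G$ and with an arrow labelled
$(x,y)$ from $g$ to $\overline x^{\,-1}g\,\overline y$, for all $g\in G$,
$x\in A$ and $y\in A\cup\{\$\}$. Each rule labels a unique closed path in
$\Gamma$ starting at $1$. The union of these paths over all minimal rules is
denoted by $D$. We name each vertex of $D$ by its normal form, and take $1$
as base state.
\end{defn}

\begin{lemma}\label{construct}
Let $B$ be a rule automaton which accepts every minimal rule. Then the
$\Set(B)$-irreducible words are the normal forms. Moreover $\Min$ is regular,
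and an automaton accepting it can be constructed from $B$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Set(B)$ is a set of rules containing
$\Min$. So $L=A^*\setminus A^*HA^*$, where $H$ is the regular set of
left-hand sides of $\Set(B)$, and
$$\Min=\{(u,v)\in\Set(B) : u\in LA\cap AL,\ v\in L\}.$$
These formulas use only standard effective operations on automata.
\end{proof}

\begin{lemma}\label{regular}
If $G$ is shortlex-automatic, then $\Min$ is regular.
\end{lemma}

\begin{proof}
Let the set of pairs in the definition be accepted by an automaton with $c$
states. If $(ux,v)$ is a minimal rule with $x\in A$, this automaton accepts
$(u,v)$. Each prefix $(u',v')$ of the padded word can be completed, in fewer
than $c$ symbols, to an accepted pair $(u's,v't)$. Then
$\overline{u'}^{\,-1}\overline{v'}=\overline{sy}\;\overline t^{\,-1}$ for
some $y\in A\cup\{\epsilon\}$. So each vertex of $D$ is represented by a word
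of length less than $2c$. Hence $D$ is finite, and Lemma~\ref{construct}
applies to it.
\end{proof}

\section{The Epstein--Sanders version of Knuth--Bendix}\label{procedure}

We now describe the procedure of \cite[Sections 11 and 12]{ES98}. Some points
of interpretation are collected in \ref{conventions}.

\subsection{The structures}
The \textit{store} $\Store$ is a finite set of rules, divided into four
lists, $\Considered$, $\This$, $\New$ and $\Delete$. A rule automaton
$\Rules[n]$ is held fixed during the $n$-th pass. A second rule automaton
$\WDiff$ changes during the pass, and some of its states and arrows are
\textit{marked} as needed. Marks are inherited under identification.

To \textit{sew} a rule into $\WDiff$, attach at $s_0$ a closed path which
accepts the rule, with suitably named states, and mark this path. Then
possibly identify some states of equal value, and tidy. An efficient way to
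achieve this, in which names are reduced as they are formed, is given in
\cite{ES98}. Only the effect just described will matter.

At the start, the defining relations are written as rules, among them all
the $(x\iota(x),\epsilon)$. These are put into $\This$ and sewn into a
one-state automaton to give $\WDiff$, which is copied to $\Rules[1]$.

\subsection{Reduction}\label{reduction}
To \textit{reduce} a word with a rule automaton $B$, repeat the following
until the word is $\Set(B)$-irreducible. Take its shortest reducible prefix,
and let $\lambda$ be the shortest suffix of that prefix which is a left-hand
side in $\Set(B)$. If $\Store$ has no rule with left-hand side $\lambda$,
add the least such rule of $\Set(B)$ to $\New$. Then replace $\lambda$ by the
least $\rho$ with $(\lambda,\rho)\in\Store$. Note that all proper subwords of
$\lambda$ are $\Set(B)$-irreducible.

During the $n$-th pass we take $B=\Rules[n]$ unless otherwise stated, and we
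abbreviate $\Set(\Rules[n])$-irreducible to \textit{$n$-irreducible}. When
the word being reduced is the name of a state, the rules used may be stored
or not, except that none of them is to enter $\New$ during Step (P3) below.

\subsection{Minimization}
The following routine is applied to a rule. At each moment we write the
current pair as $(u,v)=(u_1\cdots u_p,\,v_1\cdots v_q)$.
\begin{enumerate}
\item[(M1)] Reduce the longest proper prefix of $u$. If this changes nothing,
reduce the longest proper suffix of $u$. If $u$ has changed, reduce all
of $u$.
\item[(M2)] While $p>q+2$, or $p=q+2>2$ and $u_1>v_1$, replace $(u,v)$ by
$(u_1\cdots u_{p-1},\,v\,\iota(u_p))$.
\item[(M3)] If $p=q+2$ and $u_2>\iota(u_1)$, replace $(u,v)$ by
$(u_2\cdots u_p,\,\iota(u_1)\,v)$.
\item[(M4)] Cancel the longest common prefix of $u$ and $v$, and then their
longest common suffix.
\item[(M5)] Reduce $v$. If now $v>u$, interchange $u$ and $v$.
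\item[(M6)] If any of (M2)--(M5) changed the pair, return to (M2). Otherwise
output $(u,v)$.
\end{enumerate}
The conditions in (M2) and (M3) ensure that $u>v$ both before and after a
replacement is made.

An output other than $(\epsilon,\epsilon)$ is sewn into $\WDiff$. If the
output equals the input, the rule stays in $\Considered$ or moves from $\New$
to $\This$, according to where it came from. Otherwise the output is put into
$\This$, unless it is $(\epsilon,\epsilon)$ or is already in $\Store$. In
this case the input is deleted at once if (M1) changed it, and is moved to
$\Delete$ if not.

\subsection{A pass}\label{pass}
For $n=1,2,\ldots$, the $n$-th pass is as follows.
\begin{enumerate}
\item[(P1)] Delete the rules in $\Delete$.
\item[(P2)] Minimize each rule in $\Considered$.
\item[(P3)] Minimize rules in $\New$ until none is left.
\item[(P4)] Move the rules in $\This$ to $\Considered$ one at a time,
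comparing each with every rule then in $\Considered$, itself included. To
compare two rules, consider each way of writing them, in either order, as
$(sz,\rho_1)$ and $(zt,\rho_2)$ with $z\ne\epsilon$. Reduce $\rho_1t$ and
$s\rho_2$. If the results differ, add the rule which they form to $\New$,
unless it is already in $\Store$.
\item[(P5)] Reduce the names of the states of $\WDiff$ with $\WDiff$ itself,
identify states with the same name, and tidy. Repeat until the names are
distinct and $\Set(\WDiff)$-irreducible. Then delete the unmarked arrows and
the unmarked states other than $s_0$, copy $\WDiff$ to $\Rules[n+1]$, and
erase the marks.
\end{enumerate}
Every pair stored or sewn is a rule, since all the operations preserve
equality in $G$. Every $\Rules[n]$ is welded.

\section{Correctness of the procedure}\label{correctness}

\begin{defn}
Let $\Total$ be the set of rules which belong to $\Store$ at some time, and
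let $\Permanent$ be the set of those which belong to it at arbitrarily late
times. A rule of $\Total$ \textit{survives} if no call of the minimization
routine ever changes it.
\end{defn}

Since $\Total$ contains the initial rules, two words are joined by a
$\Total$-path if and only if they are equal in $G$. Each rewrite made while
reducing a word in (M1), (M5) or (P4) is a $\Total$-step, and each output of
minimization other than $(\epsilon,\epsilon)$ lies in $\Total$. We begin by
examining a single call of the routine.

\begin{lemma}\label{output}
Minimization halts. In the $n$-th pass its output is either
$(\epsilon,\epsilon)$ or a tight rule $(u,v)$ such that $v$ and all proper
subwords of $u$ are $n$-irreducible.
\end{lemma}

\begin{proof}
Each change other than an interchange lowers $\max(u,v)$, or preserves it and
lowers $\min(u,v)$. So the routine halts. After (M1) all proper subwords of
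$u$ are $n$-irreducible. This remains true, because $u$ is afterwards
replaced only by a subword or by a word which has just been reduced. The
other assertions hold because the last round of (M2)--(M5) changes nothing.
\end{proof}

\begin{lemma}\label{smaller}
Every word reduced while minimizing $(\lambda,\rho)$ is smaller than
$\lambda$. If the output is not $(\lambda,\rho)$, then some rule of $\Total$
smaller than $(\lambda,\rho)$ takes $\lambda$ in one step to a word which is
joined to $\rho$ by a $\Total$-path below $\lambda$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the words removed so far from the left and the right of
$u$ by (M2)--(M4). We follow the words $U=aub$ and $V=avb$, which start as
$\lambda$ and $\rho$. A reduction lowers $U$ or $V$ by $\Total$-steps. Step
(M4) changes neither. A replacement in (M2), with $x=u_p$, leaves $U$ alone
and changes $V$ from $avb$ to $av\,\iota(x)x\,b$. The new $V$ is one
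$\Total$-step from the old, by the initial rule $(\iota(x)x,\epsilon)$, and
it is smaller than $U$ because the new $v$ is smaller than the new $u$. Step
(M3) is symmetric. An interchange swaps $U$ and $V$, and occurs only when
$U<V$.

Thus $V<\lambda$ throughout, while $U$ is smaller than $\lambda$ from the
moment it first changes. This gives the first assertion. At the end, either
$U=V$ or the output rule takes $U$ to $V$. So the two words have traced out a
$\Total$-path from $\lambda$ to $\rho$, in which every word after the first
is smaller than $\lambda$.

It remains to look at the first step of this path. If $U$ ever changes, it
first does so in (M1), by a rule whose left-hand side is a proper subword of
$\lambda$. If not, the first step uses the output $(u,v)$, and $u$ is a
subword of $\lambda$. Either $u$ is a proper subword, or $u=\lambda$ and $v$
was obtained from $\rho$ by reduction. As $(u,v)\ne(\lambda,\rho)$, it is the
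smaller rule in both cases.
\end{proof}

In particular, each pass comes to an end. Step (P3) repeatedly replaces a
rule in $\New$ by finitely many smaller rules, and this cannot go on for
ever, by K\"onig's lemma. Each repetition of the loop in (P5), except the
last, lowers the number of states. The other steps run through finite lists
which do not grow meanwhile.

\begin{lemma}\label{survivor}
Let $(\lambda,\rho)$ survive. For all large $n$, this rule is in
$\Considered$, the word $\lambda$ is $n$-reducible, and $\rho$ and all proper
subwords of $\lambda$ are $n$-irreducible. If the rule is minimal, it is
accepted by $\Rules[n]$ for all large $n$.
\end{lemma}

\begin{proof}
A surviving rule is never deleted or moved to $\Delete$, so it passes through
$\This$ into $\Considered$ and stays there. In every later pass it is its own
output under minimization. So Lemma~\ref{output} applies to it, and it is
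sewn into $\WDiff$. By Lemma~\ref{tidy}, a subpath of its marked path accepts
a tight rule at the end of the pass, and this is the whole path if the rule
is minimal. Being marked, the subpath is copied to the next automaton.
\end{proof}

\begin{proposition}\label{confluent}
The $\Total$-irreducible words are the normal forms.
\end{proposition}

\begin{proof}
We show by induction that $\Total$-steps lead from each word $w$ to only one
irreducible word $f(w)$. This is enough, since $f$ is then constant along
$\Total$-paths, and each word is joined by such a path to its normal form,
which is irreducible.

By induction, $f$ is defined and constant along each $\Total$-path below $w$.
So we need only show that, if single steps take $w$ to $w_1$ and to $w_2$,
then $w_1$ and $w_2$ are joined below $w$. If one of these steps uses a rule
which does not survive, Lemma~\ref{smaller} lets us exchange it for a step
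which uses a smaller rule, the two results being joined below $w$. Since
rules are well-ordered, we may assume that both steps use surviving rules.

If the two left-hand sides occupy disjoint parts of $w$, rewriting both parts
gives a word one step from each of $w_1$ and $w_2$. Otherwise they overlap.
By Lemma~\ref{survivor}, neither is a proper subword of the other. So, after
renumbering if necessary, the rules are $(sz,\rho_1)$ and $(zt,\rho_2)$ with
$z\neq\epsilon$, and
$$w=asztb,\qquad w_1=a\rho_1tb,\qquad w_2=as\rho_2b.$$
When the later of the two rules entered $\Considered$, Step (P4) reduced
$\rho_1t$ and $s\rho_2$ to words which are equal or form a rule of $\Total$.
This joins $w_1$ to $w_2$ below $w$.
\end{proof}

\begin{proposition}\label{found}
Every minimal rule belongs to $\Total$ and survives.
\end{proposition}

\begin{proof}
Let $\lambda$ be the left-hand side of a minimal rule. By
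Proposition~\ref{confluent}, $\lambda$ is $\Total$-reducible and its proper
subwords are not. So $\Total$ has rules with left-hand side $\lambda$. Let
$(\lambda,\rho)$ be the least. No smaller rule of $\Total$ applies to
$\lambda$, so $(\lambda,\rho)$ survives, by Lemma~\ref{smaller}.

By Lemma~\ref{survivor}, it follows that each left-hand side of a minimal
rule is $n$-reducible for large $n$. By the same lemma $\rho$ is
$n$-irreducible for large $n$, and so it contains no such left-hand side.
Therefore $\rho$ is the normal form of $\lambda$.
\end{proof}

We can now prove the theorem of Epstein and Sanders. The converse at the end
is also stated in \cite{ES00}.

\begin{theorem}\label{main}
Let $G$ be a group with a given finite presentation and a given ordering of
the generators and their inverses. Suppose that $G$ is shortlex-automatic or,
more generally, that $\Min$ is regular. Then there is an $n_0$ such that
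$$\Rules[n+1]=\Rules[n]=D\qquad\text{for all } n\ge n_0.$$
Moreover $\Permanent=\Min$, and a two-variable finite state automaton
accepting $\Permanent$ can be constructed explicitly from $\Rules[n_0]$.
Conversely, if $\Rules[n]$ is eventually constant, then $\Min$ is regular.
\end{theorem}

\begin{proof}
By Proposition~\ref{found} and Lemma~\ref{survivor}, each minimal rule is
accepted by $\Rules[n]$ for all large $n$. The converse follows at once, by
Lemma~\ref{construct}.

Now let $\Min$ be regular, which by Lemma~\ref{regular} includes the
\textit{shortlex}-automatic case. By Lemma~\ref{sample}, a welded rule
automaton accepts all of $\Min$ as soon as it accepts a certain finite
subset. So there is an $N\ge2$ such that $\Rules[n]$ accepts every minimal
rule for all $n\ge N$.

Consider a pass $n\ge N$. The $n$-irreducible words are the normal forms, so
by Lemma~\ref{output} every rule sewn in this pass is minimal. The automaton
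$\WDiff$ begins the pass as a copy of $\Rules[n]$. By Lemma~\ref{tidy}, it
goes on accepting every minimal rule until its unmarked part is deleted. So
the loop in (P5) ends with names which are distinct normal forms, and at that
point $\WDiff$ is a subgraph of $\Gamma$. Its marked part is a union of paths
of minimal rules, so $\Rules[n+1]\subseteq D$. But $\Rules[n+1]$ accepts
every minimal rule, so $\Rules[n+1]=D$. We take $n_0=N+1$.

From pass $N$ onwards only minimal rules enter $\Store$. We have just seen
this for the outputs of minimization. Critical pairs give no new rules,
because both words reduce to the same normal form. A rule stored during a
reduction has a left-hand side whose proper subwords are normal forms, and
the least right-hand side available for it is its normal form. Finally, a
non-minimal rule which is in $\Store$ at the start of pass $N$ is either
deleted in (P1) or changed by minimization in that pass. So it has gone after
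Step (P1) of pass $N+1$. Hence $\Permanent\subseteq\Min$, and
Proposition~\ref{found} gives equality. Lemma~\ref{construct}, applied to
$\Rules[n_0]$, constructs the required automaton.
\end{proof}

\section{Miscellaneous details}

\subsection{Reading the procedure}\label{conventions}
As in \cite{ES98}, the theorem concerns the run in which the heuristic test
for stopping is ignored. The fast algorithms of \cite[Sections 9--11]{ES98}
implement the reduction specified in \ref{reduction}, and play no part in
the proof. Three further points deserve mention.

First, in (M2) we have taken the condition $u_1>v_1$ to be false when $v$ is
empty. Otherwise the routine would discard the rules $(x\iota(x),\epsilon)$.

Second, \cite{ES98} avoids minimizing a rule already known to be an output in
the current pass. Such a rule has been sewn, and a second minimization would
leave it unchanged, so this economy does not affect the argument.

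Third, \cite{ES98} does not say whether rules used to reduce names during
sewing are added to $\New$. Its argument that the processing of $\New$ ends
requires that only smaller rules arrive meanwhile, and this is the reason for
the proviso at the end of \ref{reduction}. We used the proviso only to show
that (P3) ends. Without it, Theorem~\ref{main} holds for every run whose
passes are all completed.

\subsection{Comparison with the original proof}
In \cite[Section 13]{ES98}, paths of rewrites are indexed by time and shown
to be maintainable (Proposition 13.5). Two kinds of reducibility are shown to
persist (Lemmas 13.6 and 13.7), and deleted rules are shown never to return
(Lemma 13.8). Two lemmas on permanent rules (13.10 and 13.11) then prepare
for an induction on paths which change with time (Theorem 13.12).

Here a path may use any rule of $\Total$, even one deleted long ago, so it
never needs repair. It does not matter whether a rule returns, since one call
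of the routine which changes it is enough for Lemma~\ref{smaller}.
Persistence of reducibility is needed only for surviving rules, which are
sewn afresh in every pass. Finally, Lemma~\ref{sample} uses only the fact
that each $\Rules[n]$ is welded, so we never have to follow states or their
names from one pass to the next.

\begin{thebibliography}{99}

\bibitem{Angluin}
D.~Angluin, \textit{Inference of reversible languages}, J. ACM \textbf{29}
(1982), 741--765.

\bibitem{BDH}
L.~Bachmair, N.~Dershowitz and J.~Hsiang, \textit{Orderings for equational
proofs}, Proc. First IEEE Symposium on Logic in Computer Science, 1986,
346--357.

\bibitem{WP}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and
W.~P. Thurston, \textit{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{EHR}
D.~B.~A. Epstein, D.~F. Holt and S.~E. Rees, \textit{The use of Knuth--Bendix
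methods to solve the word problem in automatic groups}, J. Symbolic Comput.
\textbf{12} (1991), 397--414.

\bibitem{ES98}
D.~B.~A. Epstein and P.~J. Sanders, \textit{Automatic groups and
Knuth--Bendix with infinitely many rules}, arXiv:math/9805057 (1998).

\bibitem{ES00}
D.~B.~A. Epstein and P.~J. Sanders, \textit{Knuth--Bendix for groups with
infinitely many rules}, Internat. J. Algebra Comput. \textbf{10} (2000);
arXiv:math/0001035.

\bibitem{Hayashi}
C.~Hayashi, \textit{The word problem for groups with regular relations:
improvement of the Knuth--Bendix algorithm}, Publ. Res. Inst. Math. Sci.
\textbf{28} (1992), 913--942.

\bibitem{HMSW}
N.~Hirokawa, A.~Middeldorp, C.~Sternagel and S.~Winkler, \textit{Abstract
completion, formalized}, Log. Methods Comput. Sci. \textbf{15} (2019), no.~3,
paper 19; arXiv:1802.08437.

\bibitem{Huet}
G.~Huet, \textit{A complete proof of correctness of the Knuth--Bendix
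completion algorithm}, J. Comput. System Sci. \textbf{23} (1981), 11--21.

\bibitem{KB}
D.~E. Knuth and P.~B. Bendix, \textit{Simple word problems in universal
algebras}, Computational Problems in Abstract Algebra (J.~Leech, ed.),
Pergamon Press, 1970, 263--297.

\bibitem{Stallings}
J.~R. Stallings, \textit{Topology of finite graphs}, Invent. Math.
\textbf{71} (1983), 551--565.

\bibitem{WB}
F.~Winkler and B.~Buchberger, \textit{A criterion for eliminating unnecessary
reductions in the Knuth--Bendix algorithm}, Algebra, Combinatorics and Logic
in Computer Science, Colloq. Math. Soc. J\'anos Bolyai \textbf{42},
North-Holland, 1986, 849--869.

\end{thebibliography}

\end{document}
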